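\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\case}[1]{\medskip\noindent{\bf Case #1} }
\newcommand{\fm}{f_{\max}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Maximal sum-free sets in even order groups]{A short proof that most even order groups have few maximal sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Sharifzadeh that almost all abelian groups $G$ of even order have at most $2^{(1/2-c)\mu(G)}$ maximal sum-free sets, where $\mu(G)=|G|/2$ is the maximum size of a sum-free set. A two-term recurrence replaces their analysis of link graphs, and the constant $c$ improves from $10^{-4}$ to $3\cdot 10^{-3}$.
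\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an abelian group of order $n$. A \emph{Schur triple} is a solution of $x+y=z$, with repetitions allowed. A subset of $G$ without Schur triples is \emph{sum-free}, and it is \emph{maximal} if no other sum-free set contains it. Write $\mu(G)$ for the maximum size of a sum-free set in $G$, and $\fm(G)$ for the number of maximal ones.

The problem of counting maximal sum-free sets was posed for $\{1,\ldots,n\}$ by Cameron and Erd\H os~\cite{CE}. There the largest sum-free sets have size $\lceil n/2\rceil$, and Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST,BLST2} proved that the number of maximal ones is $\Theta(2^{n/4})$. For groups, they showed that
\begin{equation}\label{eq-general}
\fm(G)\le 3^{(1/3+o(1))\mu(G)},
\end{equation}
and that $\bZ_2^k$ behaves like the integers, with $2^{(1/2+o(1))\mu(\bZ_2^k)}$ maximal sum-free sets. They conjectured that infinitely many groups have exponentially fewer than $2^{\mu(G)/2}$.

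Liu and Sharifzadeh~\cite{LS} proved this conjecture. Let $r$ be the number of even order factors in the canonical decomposition of $G$, so that $2x=0$ has $2^r$ solutions. Their main theorem gives a constant $c>10^{-4}$ such that $\fm(G)\le 2^{(1/2-c)\mu(G)}$ whenever $n$ is large and even and $2^r=o(n)$. This covers almost all even order groups. We give a simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm-main}
There is an integer $n_0$ such that every abelian group $G$ of even order $n>n_0$ with $2^r\le 10^{-4}n$ satisfies
$$\fm(G)\le 2^{(1/2-0.003)\mu(G)}.$$
In particular, as $n\to\infty$ through the even integers, this bound holds for all but an $o(1)$-proportion of the abelian groups of order $n$.
\end{theorem}

As in~\cite{LS}, a standard reduction leaves us to count the maximal sum-free sets which meet a given index 2 subgroup $H$ in a given set $S$. These correspond to maximal independent sets in the \emph{link graph} of $S$, which records the pairs in $G\setminus H$ that form a Schur triple with an element of $S$. Liu and Sharifzadeh estimate the degrees, edges and triangles of this graph and distinguish five cases for $S$. They use three refinements of the Moon--Moser bound: for dense almost regular graphs, for almost triangle-free graphs, and for graphs with many edges.

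We need none of these refinements, and the size of $S$ plays no role. Deleting edges can either increase or decrease the number of maximal independent sets. We therefore work with an upper bound for this number, the \emph{weight}, which cannot decrease when edges are deleted. This allows us to keep a single element $s\in S$ of order at least 3 and to forget the others. The link graph of $s$ consists essentially of prisms and ladders, whose weights are bounded by one recurrence. If there is no such $s$, then the sets to be counted are symmetric and a trivial count suffices. We quote only the three results that already underlie~\eqref{eq-general}: the container lemma, the removal lemma and the Moon--Moser bound.

The weight packages a known technique, namely branching on vertices and applying the Moon--Moser bound to what is left; see Kahn and Park~\cite{KP}, who trace their approach to Sapozhenko. The closest precedent for our use of it is due to Balogh, Garcia, Liu and Yang~\cite{BGLY}, who also exploit prisms that need not be induced. Their Lemma~2.6 rests on their bound for graphs of given matching number, and saves a factor $31/32$ per prism, whatever its length. With it they extend the theorem of~\cite{LS}, with $c>10^{-64}$, to all large even order groups except $\bZ_2^k$, quoting~\cite{LS} when $n/2^r$ is large. Our saving is exponential in the length of the prism, so elements of all orders $\ell\ge3$ can be treated at once.

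Section~\ref{sec-prelim} lists the tools, Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}, and Section~\ref{sec-rmk} discusses the limits of the argument.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
Graphs are simple, and subgraphs need not be induced. For a graph $\Ga$ and $X\subseteq V(\Ga)$, the subgraphs induced on $X$ and on its complement are $\Ga[X]$ and $\Ga\setminus X$. The set $N[v]$ consists of $v$ and its neighbours. Asymptotic notation refers to $n=|G|\to\infty$ and is uniform in $G$. We fix
$$\lambda:=3^{1/3}\qquad\text{and}\qquad\theta:=1.99.$$

\subsection{Number theoretic tools}
If $n$ is even, then $\mu(G)=n/2$. Indeed, the complement of an index 2 subgroup is sum-free, while a sum-free set $A$ is disjoint from $A+a$ for each $a\in A$.

We use the container lemma of Green and Ruzsa and the removal lemma of Green.

\begin{lemma}[{\cite[Proposition~2.1]{GR}}]\label{lem-container}
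There is a family of $2^{o(n)}$ subsets of $G$, called containers, each with $o(n^2)$ Schur triples, such that every sum-free subset of $G$ lies in a container.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.5]{Green}, applied to $F,F,-F$}]\label{lem-removal}
If $F\subseteq G$ has $o(n^2)$ Schur triples, then $F$ has a sum-free subset $B$ with $|F\setminus B|=o(n)$.
\end{lemma}

The next lemma is well known. Such statements are usually derived from Kneser's theorem (compare~\cite[Lemma~5.6]{GR}), but the familiar overlap argument from Freiman's $3/2$ theorem is enough here.

\begin{lemma}\label{lem-stability}
Every sum-free set $B\subseteq G$ with $|B|>2n/5$ is disjoint from some subgroup of index $2$.
\end{lemma}
\begin{proof}
The set $H:=B-B$ is disjoint from $B$. Let $d=a-b$ with $a,b\in B$. Both $B+a$ and $B+b$ lie in $G\setminus B$, so
$$|B\cap(B+d)|=|(B+b)\cap(B+a)|\ge 3|B|-n>|B|/2.$$
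Hence $B+d$ meets $B+d'$ for all $d,d'\in H$, which means that $d-d'\in H$. So $H$ is a proper subgroup, and $|H|\ge|B|>n/3$.
\end{proof}

\subsection{Maximal independent sets}
Our only graph theoretic input is the following.

\begin{theorem}[Moon and Moser~\cite{MM}]\label{thm-MM}
A graph on $m$ vertices has at most $\lambda^m$ maximal independent sets.
\end{theorem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}
The second assertion of Theorem~\ref{thm-main} follows from the first by the next observation from~\cite{LS}. We include a proof that avoids the asymptotics of the partition function.

\begin{proposition}
For fixed $\ep>0$, the proportion of isomorphism classes of abelian groups of order $n$ with $2^r>\ep n$ tends to $0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
For such a group, $2G=\{2x:x\in G\}$ has order $n/2^r<1/\ep$. Doubling halves the even order cyclic factors of $G$ and preserves the odd order ones, so $n$ and $2G$ determine $G$ up to isomorphism. Thus there are $O_\ep(1)$ such groups of order $n$. If there is one, then $2^r\mid n$ for some $r>\log_2(\ep n)$, and $\bZ_2^i\oplus\bZ_{n/2^i}$, for $0\le i<r$, are $r$ non-isomorphic groups of order $n$.
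\end{proof}

For the first assertion we prove a bound that is valid for every $r$.

\begin{theorem}\label{thm-all}
If $G$ is an abelian group of even order $n$, then
$$\fm(G)\le 2^{o(n)}\cdot 3^{2^r}\cdot\theta^{n/4}.$$
\end{theorem}

This suffices: we have $\theta^{n/4}<2^{0.2482n}$, and $3^{2^r}<2^{0.0002n}$ when $2^r\le10^{-4}n$. So for large $n$ the bound is at most $2^{0.2485n}=2^{0.497\mu(G)}$.

\subsection{From sum-free sets to independent sets}
This subsection is the standard reduction of~\cite{BLST,BLST2,LS}; see also~\cite{Wolf}. For disjoint sets $J$ and $U$, define the \emph{box}
$$Q(J,U):=\{J\cup I: I\subseteq U\},$$
and call $\lambda^{|U|}$ its \emph{cost}.

\begin{lemma}\label{lem-box}
If $J,U\subseteq G$ are disjoint and $U$ is sum-free, then $Q(J,U)$ contains at most $\lambda^{|U|}$ maximal sum-free subsets of $G$.
\end{lemma}
\begin{proof}
We may assume that $J$ is sum-free. Form a graph on those $x\in U$ for which $J\cup\{x\}$ is sum-free, joining $x$ and $y$ if $J\cup\{x,y\}$ is not sum-free. No Schur triple lies inside $U$. So, for $I\subseteq U$, the set $J\cup I$ is sum-free exactly when $I$ is an independent set of this graph. If $J\cup I$ is maximal, then so is $I$, and Theorem~\ref{thm-MM} applies.
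\end{proof}

By Lemma~\ref{lem-container}, it is enough to prove the bound of Theorem~\ref{thm-all} for the maximal sum-free sets $A$ of $G$ that lie in one container $F$. Take $B$ from Lemma~\ref{lem-removal}. There are $2^{o(n)}$ possibilities for $A\setminus B$. If $|B|\le2n/5$, then Lemma~\ref{lem-box} with $U=B$ bounds the number of sets $A$ by $2^{o(n)}\lambda^{2n/5}\le 2^{o(n)}\,1.8^{n/4}$, and we are done.

Otherwise, by Lemma~\ref{lem-stability}, $B$ misses a subgroup $H$ of index 2, so there are $2^{o(n)}$ possibilities for $A\cap H$. For $S\subseteq H$, let $m(S)$ be the number of maximal sum-free sets $A$ of $G$ with $A\cap H=S$. It remains to prove that, for every $S$,
\begin{equation}\label{eq-sufficient}
m(S)\le 3^{2^r}\cdot\theta^{n/4}.
\end{equation}

\subsection{A bound for ladders and prisms}
A \emph{cover} of a graph $\Ga$ is a collection of boxes $Q(J,U)$, with $J,U\subseteq V(\Ga)$, such that every independent set of $\Ga$ belongs to one of them. The boxes may contain other sets too. The \emph{weight} $w(\Ga)$ is the least total cost of a cover.

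\begin{fact}\label{fact-weight}
Let $\Ga$ be a graph.
\begin{enumerate}
\item[(i)] $w(\Ga)\le\lambda^{|V(\Ga)|}$.
\item[(ii)] If $\Ga_1,\ldots,\Ga_t$ are subgraphs whose vertex sets partition $V(\Ga)$, then $w(\Ga)\le\prod_i w(\Ga_i)$.
\item[(iii)] $w(\Ga)\le w(\Ga\setminus\{v\})+w(\Ga\setminus N[v])$ for every vertex $v$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), use the single box $Q(\emptyset,V(\Ga))$. For (ii), note that an independent set of $\Ga$ restricts to an independent set of each $\Ga_i$. So we may use all boxes $Q(\bigcup_iJ_i,\bigcup_iU_i)$, where $Q(J_i,U_i)$ ranges over a cheapest cover of $\Ga_i$; the costs multiply. For (iii), take cheapest covers of $\Ga\setminus\{v\}$ and $\Ga\setminus N[v]$, and add $v$ to the set $J$ in each box of the latter.
\end{proof}

For $k\ge0$, the \emph{ladder} $L_k$ is the following graph on $2k+1$ vertices; in particular, $L_0$ is a single vertex.
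$$
\begin{array}{ccccccccc}
u_0&\text{---}&u_1&\text{---}&u_2&\text{---}&\cdots&\text{---}&u_k\\
&&|&&|&&&&|\\
&&v_1&\text{---}&v_2&\text{---}&\cdots&\text{---}&v_k
\end{array}
$$
For $\ell\ge3$, the \emph{prism} $T_\ell$ consists of two disjoint cycles $u_0\ldots u_{\ell-1}$ and $v_0\ldots v_{\ell-1}$ together with the $\ell$ edges $u_iv_i$.

\begin{lemma}\label{lem-prism}
We have $w(L_k)\le\theta^{k+1}$ for all $k\ge0$, and $w(T_\ell)\le\theta^\ell$ for all $\ell\ge3$.
\end{lemma}
\begin{proof}
Let $a_0:=\lambda$, $a_1:=3$ and
\begin{equation}\label{eq-rec}
a_k:=\lambda a_{k-1}+a_{k-2}\qquad(k\ge2),
\end{equation}
so that $a_2=4\lambda$ and $a_3=4\lambda^2+3$. For $k\ge2$, deleting $u_1$ from $L_k$ leaves a copy of $L_{k-1}$ and an isolated vertex, while deleting $N[u_1]$ leaves a copy of $L_{k-2}$. By Fact~\ref{fact-weight} and induction, $w(L_k)\le a_k$ for all $k\ge0$.

Similarly, $T_\ell\setminus\{v_0\}$ has a spanning copy of $L_{\ell-1}$, and $T_\ell\setminus N[v_0]$ is spanned by the vertex $u_{\ell-1}$ and a copy of $L_{\ell-3}$ starting at $u_1$. Hence Fact~\ref{fact-weight} gives
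$$w(T_\ell)\le b_\ell:=a_{\ell-1}+\lambda a_{\ell-3}.$$
The numbers $b_\ell$ also satisfy the recurrence~\eqref{eq-rec}, for $\ell\ge5$. As $\lambda\theta+1<3.88<\theta^2$, the bounds $a_k\le\theta^{k+1}$ and $b_\ell\le\theta^\ell$ follow by induction from their first two cases. These are clear for $a_0$ and $a_1$. Finally, $\lambda<1.443$ gives
\[
b_3=\lambda^2+4\lambda<7.86<\theta^3\qquad\text{and}\qquad b_4=4\lambda^2+3\lambda+3<15.67<\theta^4.\qedhere
\]
\end{proof}

\subsection{Proof of~\eqref{eq-sufficient}}
From now on let $B:=G\setminus H$, a sum-free set of size $n/2$, and let $A$ range over the sets counted by $m(S)$. If $S=\emptyset$, then $A=B$ by maximality. So we may assume that $S$ is non-empty and sum-free; in particular, $0\notin S$. Choose $s\in S$ of largest order $\ell\ge2$, and let $K:=\langle s\rangle\subseteq H$.

Partition $B$ into \emph{blocks} $D=(x+K)\cup(-x+K)$. A block has $2\ell$ elements unless its two cosets coincide, in which case it has $\ell$ elements and we call it \emph{degenerate}. Each element $x$ of a degenerate block satisfies $2x\in K$. At most $2^r\ell$ elements of $G$ do so, and hence at most $2^r$ blocks are degenerate. Put $\phi(D):=3\theta^{|D|/2}$ if $D$ is degenerate, and $\phi(D):=\theta^{|D|/2}$ otherwise. Then $\prod_D\phi(D)\le3^{2^r}\theta^{n/4}$, so it is enough to show that $m(S)\le\prod_D\phi(D)$.

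\case{1: $\ell\ge3$.} Let $\Ga$ be the graph on $B$ in which distinct $x,y$ are adjacent if $x-y=\pm s$ or $x+y=s$. Since $s\in A$, the set $A\cap B$ is independent in $\Ga$. So $A\in Q(S\cup J,U)$ for some box $Q(J,U)$ of a fixed cheapest cover of $\Ga$. Each such $U$ is sum-free, being a subset of $B$. By Lemma~\ref{lem-box} and Fact~\ref{fact-weight}(ii),
$$m(S)\le w(\Ga)\le\prod_D w(\Ga[D]).$$
To see that $w(\Ga[D])\le\phi(D)$, take $x\in D$ and consider the elements
$$u_i:=x+is\qquad\text{and}\qquad v_i:=s-u_i$$
of $D$. They satisfy $u_{i+1}-u_i=v_i-v_{i+1}=u_i+v_i=s$.

If $D$ is not degenerate, then those with $0\le i<\ell$ are distinct and form a spanning copy of $T_\ell$ in $\Ga[D]$. Fact~\ref{fact-weight}(ii) and Lemma~\ref{lem-prism} give $w(\Ga[D])\le\theta^\ell=\phi(D)$.

If $D$ is degenerate, then $2x=js$ for some integer $j$. Shifting $x$ by a multiple of $s$, we may assume that $j\in\{1,2\}$. Then $v_i=x+(1-j-i)s$. Let $k:=\lfloor\ell/2\rfloor-1$. The elements $u_0,\ldots,u_k,v_1,\ldots,v_k$ have the form $x+ts$ for distinct integers $t$ with $-k-1\le t\le k$. As $2k+2\le\ell$, they are distinct, and they form a copy of $L_k$ that misses at most two vertices of $D$. Fact~\ref{fact-weight} and Lemma~\ref{lem-prism} give $w(\Ga[D])\le\lambda^2\theta^{k+1}\le\phi(D)$.

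\case{2: $\ell=2$.} Every element of $S$ now has order 2, so $S=-S$. We claim that $A=-A$. A Schur triple has either no terms or two terms in $B$. Since $S$ is sum-free, a Schur triple in $A\cup(-A)$ would give $\pm x\pm y\in S$ for some $x,y\in A\cap B$ and some choice of signs. As $S=-S$, this means that $x+y\in S$ or $x-y\in S$, which is impossible because $A$ is sum-free. So $A\cup(-A)$ is sum-free, and the claim follows from the maximality of $A$.

Each block has the form $D=\{\pm x,\pm(x+s)\}$, and $A$ cannot contain both $x$ and $x+s$. Therefore $A\cap D$ is one of $\emptyset$, $\{\pm x\}$ and $\{\pm(x+s)\}$. Since $\theta^2>3$, we have $3\le\phi(D)$ for every block, and so $m(S)\le\prod_D\phi(D)$.

\medskip
This proves~\eqref{eq-sufficient}, and with it Theorems~\ref{thm-all} and~\ref{thm-main}.\qed

\section{Concluding remarks}\label{sec-rmk}
We have shown that $\fm(G)\le1.99^{n/4+o(n)}$ when $n$ is even and $2^r=o(n)$. We end with two comments on this bound.

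\begin{itemize}
\item The base $1.99$ cannot be lowered below $6^{1/3}\approx1.817$, as the triangular prisms found in~\cite{LS} show. Let $6\mid n$ and $2^r=o(n)$, and take $s\in H$ of order 3. The non-degenerate blocks then form $n/12-o(n)$ components of $\Ga$, each a copy of $T_3$ with six maximal independent sets. Choosing one of these in each component and adding $s$ gives a sum-free set, and no two such sets have a sum-free union. Hence $\fm(G)\ge6^{n/12-o(n)}$. We do not know whether this is sharp.

\medskip

\item The hypothesis on $2^r$ is used only to limit the number of degenerate blocks. Some hypothesis is necessary, as $\bZ_2^k$ shows; in that group every block is degenerate. Our argument does not recover the results of~\cite{LS,BGLY} on groups such as $\bZ_2^k\oplus\bZ_4$, and it would be interesting to have an equally short proof for these.
\end{itemize}

\begin{thebibliography}{99}

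\bibitem{BGLY} J.~Balogh, R.~I.~Garcia, H.~Liu and N.~Yang, Infinitely many groups exhibiting intermediate growth in maximal sum-free sets, arXiv:2509.19248.

\bibitem{BLST} J.~Balogh, H.~Liu, M.~Sharifzadeh and A.~Treglown, The number of maximal sum-free subsets of integers, \emph{Proc. Amer. Math. Soc.} 143 (2015), 4713--4721.

\bibitem{BLST2} J.~Balogh, H.~Liu, M.~Sharifzadeh and A.~Treglown, Sharp bound on the number of maximal sum-free subsets of integers, \emph{J. Eur. Math. Soc.} 20 (2018), 1885--1911.

\bibitem{CE} P.~J.~Cameron and P.~Erd\H os, Notes on sum-free and related sets, \emph{Combin. Probab. Comput.} 8 (1999), 95--107.

\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, Sum-free sets in abelian groups, \emph{Israel J. Math.} 147 (2005), 157--188.

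\bibitem{KP} J.~Kahn and J.~Park, Stability for maximal independent sets, \emph{Electron. J. Combin.} 27 (2020); arXiv:1808.06666.

\bibitem{LS} H.~Liu and M.~Sharifzadeh, Groups with few maximal sum-free sets, \emph{J. Combin. Theory Ser. A} 177 (2021); arXiv:1811.05811.

\bibitem{MM} J.~W.~Moon and L.~Moser, On cliques in graphs, \emph{Israel J. Math.} 3 (1965), 23--28.

\bibitem{Wolf} G.~Wolfovitz, Bounds on the number of maximal sum-free sets, \emph{European J. Combin.} 30 (2009), 1718--1723.

\end{thebibliography}

\end{document}
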